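# Deletion–contraction for the weighted Laplacian by one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliniaeifard, Wang and van Willigenburg proved a deletion–contraction relation for the Laplacian characteristic polynomial of a graph with vertex and edge weights. Their proof goes through the matrix-tree theorem and an expansion over spanning forests. We prove the relation directly from the definition, with one change of variable and one row expansion. Their matrix-forest theorem follows, and the same substitution gives their deletion–contraction interlacing theorem.

## 1. The theorem

Let $G=(V,E)$ be a finite multigraph on $n$ vertices, with vertex weights $\upsilon$ and edge weights $\varepsilon$. Loops and parallel edges are allowed. Let $W_G$ be the diagonal matrix of vertex weights, and let $L_G=D_G-A_G$ be the edge-weighted Laplacian (degree matrix minus adjacency matrix). Put

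$$M_G=tW_G-L_G,\qquad P_G(t)=\det M_G .$$

For positive weights, $P_G$ is $\det W_G$ times the characteristic polynomial of the *weighted Laplacian* $W_G^{-1}L_G$. This matrix is the combinatorial Laplacian when $\upsilon=1$, and the normalised Laplacian when $\upsilon$ is the degree.

Let $e=uv$ be an edge with $u\ne v$. The deletion $G-e$ is obtained by removing $e$. The contraction $G/e$ is obtained from $G-e$ by merging $u$ and $v$ into one vertex, which we still call $v$, of weight $\upsilon(u)+\upsilon(v)$. All other weights are unchanged.

The following is the main theorem of Aliniaeifard, Wang and van Willigenburg [1, Theorem 4.4], who state it for positive weights.

**Theorem 1.** *For all real vertex and edge weights and every nonloop edge $e$,*

$$P_G(t)=P_{G-e}(t)-\varepsilon(e)\,P_{G/e}(t).$$

## 2. Proof

Both sides are polynomials in $t$, so we may fix a real $t$. By the definition of the Laplacian, $M_G$ is the symmetric matrix of the quadratic form

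$$q_G=t\sum_{a\in V}\upsilon(a)\,x_a^2-\sum_{f=ab\in E}\varepsilon(f)\,(x_a-x_b)^2 .$$

Substitute $x_u=x_v+y$, keeping the variables $x_a$ with $a\neq u$. This replaces the matrix $M$ of a form by $S^{\mathsf T}MS$ with $\det S=1$, so it preserves determinants. In the new variables,

$$q_G=q_{G-e}-\varepsilon(e)\,y^2,\qquad\quad q_{G-e}\big|_{y=0}=q_{G/e}. \tag{$*$}$$

The first identity isolates the term of $e$. The second holds because setting $x_u=x_v$ replaces $u$ by $v$ in every edge term and adds the two vertex weights.

List $y$ first. By $(*)$, the new matrices of $q_{G-e}$ and $q_G$ are

$$\begin{pmatrix}\alpha&\beta^{\mathsf T}\\ \beta&M_{G/e}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\alpha-\varepsilon(e)&\beta^{\mathsf T}\\ \beta&M_{G/e}\end{pmatrix}$$

for some scalar $\alpha$ and column $\beta$. Expanding both determinants along the first row gives $P_G=P_{G-e}-\varepsilon(e)\det M_{G/e}$. ∎

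No special cases arise. A loop contributes zero both to $D_G-A_G$ and to $q_G$. An edge $f$ parallel to $e$ contributes $-\varepsilon(f)y^2$, which vanishes at $y=0$, in agreement with $f$ becoming a loop of $G/e$. Connectivity, positivity and invertibility are never used.

## 3. Earlier proofs, and what is new

I know of three other routes to Theorem 1.

**Through forests.** The proof in [1] starts from the principal minors matrix-tree theorem, quoted from Chaiken [7]. It writes each coefficient of $P_G$ as a sum of principal minors and converts these to sums over rooted forests. Summing over the roots gives a weighted matrix-forest theorem [1, Theorem 4.2]. Two bijections on forests then give the recurrence.

The forest formula also appears in Caracciolo, Sokal and Sportiello [6], who use Grassmann integration, and recently in Jorgenson, Karlsson and Smajlović [9]. Any proof along this route must first establish that formula.

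**Through the edge Laplacian.** Remark 6.9 of [1] sketches a second proof. It uses a relation among the characteristic polynomials of a matrix, of that matrix with one row rescaled, and of a Schur complement. One must also show that the edge Laplacian of $G/e$ is a Schur complement of that of $G$, and pass between the vertex and edge Laplacians.

**Through the cone.** The shortest alternative I can assemble from standard results is the following. Negate the edge weights, and join a new apex to each vertex $a$ by an edge of weight $t\upsilon(a)$. Then $P_G$ is the cofactor at the apex of the Laplacian of this cone (compare [4, Appendix D.3]).

One can now apply Kirchhoff's theorem and the recurrence for spanning trees. Alternatively, one can use the equality of all cofactors of a Laplacian to move the omitted vertex to an endpoint of $e$, apply the determinant step in the inductive proof of Kirchhoff's theorem ([3, p. 57], [8, §13.2]), and move the omitted vertex back. In either case one finishes by merging two parallel edges at the apex.

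**What is new.** The contribution of this note is the proof in Section 2. It uses no matrix-tree theorem, forests, induction, Schur complement, auxiliary graph or equality of cofactors. Its only inputs are that determinants are multiplicative and can be expanded along a row. It also explains the contraction rule: contraction is restriction of $q_G$ to the hyperplane $x_u=x_v$, and on that hyperplane the two vertex weights add.

The individual ideas have precedents. Expanding at a single diagonal entry is the key step of the textbook proof of Kirchhoff's theorem just cited. There the edge weight is confined to one entry by deleting the row and column of an endpoint. That is not available for the full determinant $P_G$, and the substitution takes its place. Treating graph polynomials as determinants of quadratic forms is standard; see Bloch, Esnault and Kreimer [2]. For a form on the cycle space, Brown [5] likewise chooses a basis in which an edge variable occurs in only one entry. I know of no earlier appearance of this proof of Theorem 1, although an argument so elementary may be known informally.

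## 4. The two companion theorems

The route in [1] also yields a forest formula and an interlacing theorem. Both are quickly recovered here, so the shorter proof loses neither. This section is not needed for Theorem 1.

### The matrix-forest theorem

For a subgraph $T$, let $\upsilon(T)$ be the sum of its vertex weights.

**Corollary 2** ([1, Theorem 4.2]). *We have*

$$P_G(t)=\sum_{F}\ \prod_{f\in E(F)}\bigl(-\varepsilon(f)\bigr)\prod_{T}\bigl(t\,\upsilon(T)\bigr),$$

*where $F$ runs over the spanning forests of $G$ and $T$ over the components of $F$. Hence the coefficient of $t^k$ is $(-1)^{n-k}$ times the sum of $\prod_f\varepsilon(f)\prod_T\upsilon(T)$ over the spanning forests with $k$ components.*

*Proof.* Call the right side $Z_G$, and induct on the number of edges. If every edge is a loop, both sides equal $\prod_{a\in V}t\upsilon(a)$.

Otherwise choose a nonloop edge $e$, and split the forests as in [1]. Those avoiding $e$ are the spanning forests of $G-e$. Those containing $e$ correspond bijectively, by $F\mapsto F/e$, to the spanning forests of $G/e$. This bijection preserves each $\upsilon(T)$ and removes the factor $-\varepsilon(e)$. So $Z_G=Z_{G-e}-\varepsilon(e)Z_{G/e}$, which equals $P_G$ by induction and Theorem 1.

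The last assertion holds because a spanning forest with $k$ components has $n-k$ edges. ∎

Set $t=1$ and regard the vertex weights as variables. For $R\subseteq V$, comparing coefficients of $\prod_{a\in R}\upsilon(a)$ shows that the principal minor of $L_G$ indexed by $V\setminus R$ equals $\sum_F\prod_{f\in E(F)}\varepsilon(f)$. Here $F$ runs over the spanning forests with exactly one vertex of $R$ in each component. Thus the principal minors matrix-tree theorem, which is the starting point of [1], becomes a consequence.

### Interlacing

**Theorem 3** ([1, Theorem 5.4]). *Suppose all weights are positive and $e$ is not a loop. Let $(\lambda_i)$, $(\mu_i)$ and $(\nu_i)$ be the weighted Laplacian eigenvalues of $G$, $G-e$ and $G/e$ respectively, in nondecreasing order. Then*

$$\mu_1\le\lambda_1\le\nu_1\le\mu_2\le\dots\le\nu_{n-1}\le\mu_n\le\lambda_n .$$

*Proof.* We apply the classical dimension count behind Sylvester's law of inertia to $(*)$.

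Fix a real $t$. Let $H$ be any of the three graphs, let $\theta_i$ be its weighted Laplacian eigenvalues, and let $N_H$ be the number of them less than $t$. The spectral theorem for $W_H^{-1/2}L_HW_H^{-1/2}$ gives coordinates in which

$$q_H=\sum_i(t-\theta_i)z_i^2 .$$

So $N_H$ is the largest dimension of a subspace on which $q_H$ is positive definite. Indeed, the axes with $\theta_i<t$ span such a subspace, and any subspace of larger dimension contains a nonzero vector in the span of the other axes.

By $(*)$, we have $q_G\le q_{G-e}$ everywhere, and both forms restrict to $q_{G/e}$ on the hyperplane $y=0$. Intersecting a subspace with a hyperplane lowers its dimension by at most one. Therefore

$$N_{G/e}\le N_G\le N_{G-e}\le N_{G/e}+1 .$$

These inequalities hold for every $t$, and the $i$th eigenvalue of $H$ is less than $t$ exactly when $N_H\ge i$. They therefore give, in order, $\lambda_i\le\nu_i$ for $i<n$, $\mu_i\le\lambda_i$ for $i\le n$, and $\nu_i\le\mu_{i+1}$ for $i<n$. ∎

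This argument replaces both ingredients used in [1]: interlacing for the edge Laplacian (Lemma 5.1) and the analysis of the roots of a difference of two polynomials (Lemma 5.3). Repeated eigenvalues need no separate treatment.
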